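\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\diff}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sticky Flavors from the Law of Cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a singular space, a Fr\'echet mean may stay exactly where it is when the underlying distribution changes a little. Lammers, Tran Van and Huckemann showed that four ways of making this precise agree on locally compact, geodesically complete CAT($\kappa$) spaces: Wasserstein stickiness, perturbation stickiness, nondegenerate sample stickiness and directional stickiness. We give a short proof of their theorem, for all $\kappa\in\RR$, all Wasserstein exponents $q\geq 1$ and the whole open half ball. The law of cosines yields finitely many Lipschitz functions such that any distribution giving all of them a nonpositive integral has its mean at the sticky point. Tangent cones, four-point inequalities, uniqueness and consistency theorems for means, and recurrence theorems for random walks are not needed.
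\end{abstract}

\section{Introduction}

Fix a point $\mu$ in a complete separable metric space $(M,d)$, put $r(z):=d(\mu,z)$, and abbreviate $Qg:=\int g\,\diff Q$. A Borel probability distribution $Q$ with $Qr<\infty$ has the \emph{Fr\'echet function}, normalized to vanish at $\mu$, and the \emph{Fr\'echet mean} set
\[
F_Q(x):=\frac12\int_M\big(d^2(x,z)-r^2(z)\big)\,\diff Q(z),\qquad \fb(Q):=\argmin_{x\in M}F_Q(x)\,.
\]

That such means can \emph{stick} to a singular set was studied on open books in \cite{HHL} and on the kale in \cite{HMMN}, where several \emph{flavors} of stickiness were found to be equivalent. An equivalence for BHV tree spaces is in \cite{LTNH}. For stickiness to a point of a CAT($\kappa$) space, the equivalence is the main result of Lammers, Tran Van and Huckemann \cite[Theorem 4.22]{LTH}. Theirs is the only proof in this generality that we have seen; we have not consulted the thesis \cite{Lam} on the same subject. One of its ingredients, Yokota's theory of means in positive curvature \cite{Yok}, has recently been given a more direct treatment by Boukhateb, Brunel and Stromme \cite{BBS}; see also Sch\"otz \cite{Sch}.

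Here we reprove the equivalence, as Theorem \ref{thm:main}. Section \ref{scn:cat} contains two short geometric lemmas. Section \ref{scn:equiv} adds a first order criterion for the mean and a lemma on random walks, and then proves the theorem. First we describe the scenario, the flavors, and how the proof compares with earlier work.

\subsection{The Scenario}\label{scn:scenario}

We work throughout in Scenario III of \cite{LTH}. Thus $M$ is also a CAT($\kappa$) space for some $\kappa\in\RR$, it is locally compact, and it is geodesically complete: every nonconstant geodesic segment can be prolonged beyond its endpoints as a local geodesic. Geodesics are minimizing and have unit speed. Let $R_\kappa:=\pi/\sqrt\kappa$ for $\kappa>0$ and $R_\kappa:=\infty$ otherwise. For some $x_0\in M$ we assume that
\[
\mu\in B:=\{z\in M: d(x_0,z)<R_\kappa/2\}\,.
\]
For $q\geq1$, the family $\cQ^q$ consists of the distributions with finite $q$-th moment and support in $B$. It carries the Wasserstein distance $W_q$.

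Let $\Sigma$ be the space of directions at $\mu$, that is, the set of nonconstant geodesics issuing from $\mu$, two of which are identified if their Alexandrov angle $\angle$ vanishes. If $\Sigma$ is empty, then $B=\{\mu\}$, $\cQ^q=\{\delta_\mu\}$, and all four flavors below hold trivially. So assume $\Sigma\neq\emptyset$. For $0<r(x)<R_\kappa$ let $\sigma_x\in\Sigma$ be the direction of the geodesic from $\mu$ to $x$. For all other $x\in M$ let $\sigma_x$ be one arbitrary fixed direction. The \emph{pull} in direction $\sigma\in\Sigma$ is
\[
\phi_\sigma:B\to\RR,\qquad \phi_\sigma(z):=r(z)\cos\angle(\sigma,\sigma_z)\,.
\]

\subsection{Four Flavors}\label{scn:flavors}

For $P\in\cQ^q$, let $P_n$ be the empirical distribution of the first $n$ terms of an i.i.d.\ sequence $X_1,X_2,\ldots$ with law $P$. At $\mu$, the distribution $P$ is called
\begin{description}
\item[Wasserstein sticky] ($W_q$) if $\fb(Q)=\{\mu\}$ for all $Q$ in some $W_q$-neighborhood of $P$ in $\cQ^q$;
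\item[perturbation sticky] (P) if each $y\in B$ satisfies $\fb((1-t)P+t\delta_y)=\{\mu\}$ for all sufficiently small $t>0$;
\item[sample sticky with pull condition] (Spc) if, almost surely, $\fb(P_n)=\{\mu\}$ for all large $n$, and no pull $\phi_\sigma$ vanishes $P$-almost everywhere;
\item[directionally sticky] ($\nabla$) if for every $\sigma\in\Sigma$ the right derivative $\nabla_\sigma F_P(\mu)$ of $F_P$ along a geodesic representing $\sigma$ is positive.
\end{description}

\subsection{Relating the Proof to Earlier Work}

We show
\[
(\mathrm{Spc})\ \Longleftrightarrow\ (\nabla)\ \Longrightarrow\ (W_q)\ \Longrightarrow\ (\mathrm P)\ \Longrightarrow\ (\nabla)\,.
\]
Beyond basic integration theory we use the textbook facts (G1)--(G4) stated in Section \ref{scn:cat}, the strong law for real random variables and, in Remark \ref{rmk:def} only, the Hopf--Rinow theorem. The savings are as follows.

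\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.19\textwidth}|p{0.41\textwidth}|p{0.29\textwidth}}
Step & Used in \cite{LTH} & Used here\\ \hline
Pulls are Lipschitz & Reshetnyak's quadruple comparison, the theorem that tangent cones are CAT(0), and continuity of a quotient in three variables at its singular points & the law of cosines and the triangle inequality for angles\\
$\Sigma$ is compact & cited from \cite{LN} & the same estimate\\
Identifying the mean & the uniqueness theorems of \cite{Stu,Yok} and convexity & the law of cosines, as in \cite{BBS}\\
$(\nabla)\Rightarrow(\mathrm{Spc})$ & almost sure Wasserstein convergence of empirical measures & the strong law for finitely many real variables\\
$(\mathrm{Spc})\Rightarrow(\nabla)$ & strong laws for Fr\'echet means, recurrence and oscillation of centered random walks & a one-step identity for the maximum of a random walk
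\end{tabular}
\end{center}

Inserting the results of \cite{BBS} into the proof in \cite{LTH} takes care of the third row. The four-point inequality in \cite{BBS}, which bears on the first row, rests on Reshetnyak's comparison and Berestovskii's cone theorem.

What we contribute is the shorter route; the individual devices have precedents. The pull, the two easy implications $(W_q)\Rightarrow(\mathrm P)\Rightarrow(\nabla)$ and the idea of viewing summed pulls as a random walk come from \cite{LTNH,LTH}. The spherical computation in Lemma \ref{lem:mean} is a qualitative form of the directional Fr\'echet-cosine inequality \cite[Lemma 4.2 and Theorem 4.3]{BBS}; compare \cite[Theorem A.2]{Sch}. Lemma \ref{lem:compact} is standard, see \cite{LN}. Lemma \ref{lem:walk} is classical \cite{CF}, and we derive it from Lindley's equation \cite{Lin}. Passing to finitely many majorants is the bracketing argument of empirical process theory \cite[Theorem 2.4.1]{VW}. All of these steps are proved in full below.

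\subsection{A Remark on the Definitions}

\begin{remark}\label{rmk:def}
The wording in \cite{LTH} differs from ours in two places, with no change of meaning. First, ($\nabla$) there includes $\fb(P)=\{\mu\}$, which is automatic by Lemma \ref{lem:mean}.

Second, the other flavors are phrased with $\fb(Q)\subseteq\{\mu\}$. This is the same as equality because $\fb(Q)\neq\emptyset$ for $Q\in\cQ^1$. Indeed, let $m:=\int d(x_0,z)\,\diff Q(z)<R_\kappa/2$ and $s:=d(x_0,x)$. The triangle inequality gives $F_Q(x)-F_Q(x_0)\geq s^2/2-sm$. So it suffices to minimize the continuous function $F_Q$ over the closed ball of radius $2m<R_\kappa$ about $x_0$. This ball is compact by the Hopf--Rinow theorem, which says that closed balls in complete, locally compact length spaces are compact \cite[I.3.7]{BH}. It is applied to the path component of $x_0$ with its length metric, which agrees with $d$ whenever $d<R_\kappa$.
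\end{remark}

\section{Directions and Pulls in CAT($\kappa$) Spaces}\label{scn:cat}

A CAT($\kappa$) space with $\kappa<0$ is CAT(0) \cite[II.1.12]{BH}, and rescaling the metric affects none of the flavors. Hence, from now on, $\kappa\in\{0,1\}$. If $\kappa=1$, then
\[
r<D:=d(\mu,x_0)+\pi/2<\pi\quad\text{on }B\,.
\]
We will use that $u/\sin u$, read as $1$ at $u=0$, is increasing on $[0,\pi)$.

\subsection{The Law of Cosines}

These are the facts we take from comparison geometry.
\begin{itemize}
\item[(G1)] Points at distance less than $R_\kappa$ are joined by a unique geodesic, and local geodesics of length less than $R_\kappa$ are geodesics \cite[II.1.4]{BH}.
\item[(G2)] The angle is a metric on $\Sigma$ with values in $[0,\pi]$ \cite[I.1.14]{BH}.
\item[(G3)] In a geodesic triangle of perimeter less than $2R_\kappa$, each side is at least as long as the corresponding side of the Euclidean ($\kappa=0$) or spherical ($\kappa=1$) triangle having the same two other sides and the same angle between them \cite[II.1.7]{BH}.
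\item[(G4)] If the geodesic $\gamma$ represents $\sigma\in\Sigma$ and $0<r(z)<R_\kappa$, then $s\mapsto d(\gamma(s),z)$ has right derivative $-\cos\angle(\sigma,\sigma_z)$ at $0$ \cite[II.3.6]{BH}.
\end{itemize}

For $x\in M$ and $z\in B$ write $t=\min\{r(x),R_\kappa\}$, $r=r(z)$ and $\theta=\angle(\sigma_x,\sigma_z)$. Define $\ell=\ell(x,z)\in[0,R_\kappa]$ by
\begin{equation}\label{eq:cos}
\begin{aligned}
\ell^2&=t^2+r^2-2tr\cos\theta&&\text{if }\kappa=0,\\
\cos\ell&=\cos t\cos r+\sin t\sin r\cos\theta&&\text{if }\kappa=1.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:hinge}
\ell(x,z)\leq d(x,z)\qquad\text{for all }x\in M,\ z\in B.
\end{equation}
This is trivial if $tr=0$. Otherwise it is (G3), except in two cases with $\kappa=1$. If $t=\pi$, then $\ell=\pi-r\leq d(x,z)$ by the triangle inequality. If $t<\pi$ and $t+r+d(x,z)\geq2\pi$, then $\ell\leq2\pi-t-r\leq d(x,z)$, since spherical triangles have perimeter at most $2\pi$.

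\subsection{Lipschitz Continuity and Compactness}

\begin{lemma}\label{lem:lip}
Let $K:=1$ if $\kappa=0$ and $K:=D/\sin D$ if $\kappa=1$. For all $y,z\in B$ and $\sigma\in\Sigma$,
\begin{align}
2r(y)r(z)\big(1-\cos\angle(\sigma_y,\sigma_z)\big)&\leq K^2d^2(y,z)\,,\label{eq:angle}\\
|\phi_\sigma(y)-\phi_\sigma(z)|&\leq(1+K)\,d(y,z)\,.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Let $a=r(y)$, $b=r(z)$, $\theta=\angle(\sigma_y,\sigma_z)$ and $\ell=\ell(y,z)$. For $\kappa=0$, (\ref{eq:cos}) gives $2ab(1-\cos\theta)=\ell^2-(a-b)^2\leq\ell^2$. For $\kappa=1$ it gives
\[
2\sin a\sin b\,(1-\cos\theta)=2\cos(a-b)-2\cos\ell\leq2-2\cos\ell\leq\ell^2\,,
\]
and $a\leq K\sin a$, $b\leq K\sin b$. In both cases (\ref{eq:angle}) follows from (\ref{eq:hinge}).

The angles $\alpha=\angle(\sigma,\sigma_y)$ and $\beta=\angle(\sigma,\sigma_z)$ differ by at most $\theta$, by (G2). Therefore
\[
|a\cos\alpha-b\cos\beta|^2\leq|ae^{i\alpha}-be^{i\beta}|^2\leq(a-b)^2+2ab(1-\cos\theta)\leq(1+K^2)\,d^2(y,z)\,.\qedhere
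\]
\end{proof}

\begin{lemma}\label{lem:compact}
The space $\Sigma$ is compact.
\end{lemma}

\begin{proof}
Choose $0<\rho<R_\kappa$ such that $C:=\{r\leq\rho\}$ is a compact subset of $B$. By (\ref{eq:angle}), the map $z\mapsto\sigma_z$ is continuous on the compact sphere $\{r=\rho\}$. We show that it maps this sphere onto $\Sigma$.

Given $\sigma$, take $y\in C\setminus\{\mu\}$ with $\sigma_y=\sigma$. By (G1), the points of $C$ whose geodesic from $\mu$ passes through $y$ form the nonempty compact set $\{z\in C:r(z)=r(y)+d(y,z)\}$. Let $z$ maximize $r$ on this set. Then $\sigma_z=\sigma$. Moreover $r(z)=\rho$, because otherwise a short prolongation of the geodesic beyond $z$, which is a geodesic by (G1), would contradict maximality.
\end{proof}

\section{Equivalence of the Flavors}\label{scn:equiv}

\subsection{The Pull Determines the Mean}

For $\kappa=1$ the Fr\'echet function need not be convex on $B$. Its derivatives at $\mu$ nevertheless decide whether $\mu$ is its unique minimizer on all of $M$.

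\begin{lemma}\label{lem:mean}
Every $Q\in\cQ^1$ satisfies $\nabla_\sigma F_Q(\mu)=-Q\phi_\sigma$ for all $\sigma\in\Sigma$, and
\[
\fb(Q)=\{\mu\}\quad\Longleftrightarrow\quad Q\phi_\sigma\leq0\ \text{ for all }\sigma\in\Sigma\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ represent $\sigma$ and let $z\in B$. The quotient $\big(d^2(\gamma(s),z)-r^2(z)\big)/(2s)$ has modulus at most $r(z)+s/2$. As $s\searrow0$ it tends to $-\phi_\sigma(z)$, by (G4) if $z\neq\mu$ and trivially if $z=\mu$. Dominated convergence gives the derivative, and with it ``$\Rightarrow$''.

For ``$\Leftarrow$'' we must show $F_Q(x)>0$ for all $x\neq\mu$. We use the notation of (\ref{eq:cos}), regarding $r$ and $\ell$ as functions of $z\in B$. If $\kappa=0$, integrating (\ref{eq:cos}) and using (\ref{eq:hinge}) yields
\[
F_Q(x)\geq t^2/2-t\,Q\phi_{\sigma_x}>0\,.
\]

If $\kappa=1$, the functions $w:=r/\sin r$ and $h:=w\cos r$ are bounded on $B$. Multiplying (\ref{eq:cos}) by $w$ gives, for every $x\in M$,
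\begin{equation}\label{eq:linear}
w\cos\ell=h\cos t+\phi_{\sigma_x}\sin t\,.
\end{equation}
First take $x=x_0$. Then $t<\pi/2$, and $\ell<\pi/2$ on $B$ by (\ref{eq:hinge}). The left side of (\ref{eq:linear}) is thus positive, while the last term has a nonpositive integral. Hence $Qh>0$.

Now take any $x\neq\mu$, so that $0<t\leq\pi$. Since $u-w\sin u$ has the sign of $u-r$ for $0<u\leq\pi$,
\[
\frac{\ell^2-r^2}{2}=\int_r^\ell u\,\diff u\ \geq\ w\int_r^\ell\sin u\,\diff u=h-w\cos\ell\,.
\]
With (\ref{eq:hinge}) and (\ref{eq:linear}) we obtain $F_Q(x)\geq(1-\cos t)\,Qh-\sin t\;Q\phi_{\sigma_x}>0$.
\end{proof}

\subsection{Random Walks Bounded from Above}

For $q<2$ the pulls need not have a variance, so the next lemma assumes only a first moment.

\begin{lemma}\label{lem:walk}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ integrable real random variables that are not almost surely zero. If their partial sums are almost surely bounded from above, then $\EE\xi_1<0$.
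\end{lemma}

\begin{proof}
With empty sums equal to zero, put
\[
V:=\sup_{n\geq0}(\xi_1+\dots+\xi_n),\qquad V':=\sup_{n\geq1}(\xi_2+\dots+\xi_n)\,.
\]
These variables have the same law on $[0,\infty)$, and $V'$ is independent of $\xi_1$. From $V=\max\{0,\xi_1+V'\}$ we get
\[
\xi_1\leq V-V'\leq|\xi_1|\,.
\]
The variable $\min\{V,k\}-\min\{V',k\}$ has mean zero and modulus at most $|\xi_1|$. Letting $k\to\infty$ gives $\EE(V-V')=0$.

Suppose that $\EE\xi_1\geq0$. Then $V-V'=\xi_1$ almost surely. By independence, $\EE e^{-uV}=\EE e^{-uV'}\,\EE e^{-u\xi_1}$, so $\EE e^{-u\xi_1}=1$ for all $u>0$. Taking $u=1$ and $u=2$ yields $\EE(e^{-\xi_1}-1)^2=0$. Thus $\xi_1=0$ almost surely, a contradiction.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}[{\cite[Theorem 4.22]{LTH}}]\label{thm:main}
In the scenario of Section \ref{scn:scenario}, let $q\geq1$ and $P\in\cQ^q$. Then the flavors $(W_q)$, $(\mathrm P)$, $(\mathrm{Spc})$ and $(\nabla)$ of Section \ref{scn:flavors} are equivalent.
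\end{theorem}

\begin{proof}
By Lemma \ref{lem:mean}, ($\nabla$) says that $P\phi_\sigma<0$ for all $\sigma\in\Sigma$.

\medskip
``($\nabla$) $\Rightarrow$ ($W_q$) and (Spc)'': For each $\sigma$ choose $\epsilon_\sigma\in(0,1)$ such that $g_\sigma:=\phi_\sigma+\epsilon_\sigma r$ still has $Pg_\sigma<0$. By (\ref{eq:lip}), $g_\sigma$ is $(K+2)$-Lipschitz on $B$. By (G2), $\phi_\tau\leq g_\sigma$ whenever $\angle(\sigma,\tau)<\epsilon_\sigma$. Due to Lemma \ref{lem:compact}, finitely many of these balls of directions cover $\Sigma$. Denote the corresponding functions by $g_1,\ldots,g_k$. Every pull lies below one of them, so by Lemma \ref{lem:mean}, for all $Q\in\cQ^1$,
\begin{equation}\label{eq:test}
Qg_1\leq0,\ \ldots,\ Qg_k\leq0\quad\Longrightarrow\quad\fb(Q)=\{\mu\}\,.
\end{equation}
Integrating the Lipschitz bound against couplings gives $|Qg_i-Pg_i|\leq(K+2)\,W_q(P,Q)$ for $Q\in\cQ^q$. The strong law gives $P_ng_i\to Pg_i$ almost surely. Since all $Pg_i$ are negative, (\ref{eq:test}) applies to every $Q$ sufficiently $W_q$-close to $P$ and, almost surely, to $P_n$ for all large $n$. The pull condition holds because $P\phi_\sigma\neq0$.

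\medskip
``($W_q$) $\Rightarrow$ (P)'': The distribution $Q_t:=(1-t)P+t\delta_y$ lies in $\cQ^q$. Moving the fraction $t$ of $P$ to $y$ shows that $W_q^q(P,Q_t)\leq t\int d^q(y,z)\,\diff P(z)$, which tends to $0$ with $t$.

\medskip
``(P) $\Rightarrow$ ($\nabla$)'': Given $\sigma$, there is $y\in B\setminus\{\mu\}$ with $\sigma_y=\sigma$, because $B$ is open. For small $t\in(0,1)$, Lemma \ref{lem:mean} gives $(1-t)P\phi_\sigma+t\,r(y)\leq0$. Hence $P\phi_\sigma<0$.

\medskip
``(Spc) $\Rightarrow$ ($\nabla$)'': Given $\sigma$, the variables $\xi_j:=\phi_\sigma(X_j)$ are i.i.d., integrable and not almost surely zero. By Lemma \ref{lem:mean}, almost surely $\xi_1+\dots+\xi_n=nP_n\phi_\sigma\leq0$ for all large $n$. Lemma \ref{lem:walk} yields $P\phi_\sigma<0$.
\end{proof}

\section{Outlook}

Local compactness and geodesic completeness entered only in Lemma \ref{lem:compact} and, in the case of the former, in Remark \ref{rmk:def}. With the flavors worded as in Section \ref{scn:flavors}, the proof therefore applies at every $\mu\in B$ whose space of directions is compact.

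The test (\ref{eq:test}) does not depend on how $P$ is approximated. For instance, with Birkhoff's theorem in place of the strong law, it shows that the sample means of a stationary ergodic sequence with directionally sticky marginal almost surely equal $\mu$ eventually. It would be interesting to know whether a similar finite test governs stickiness to strata of positive dimension, beyond the BHV spaces treated in \cite{LTNH}.

\end{document}
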